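\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Martin Kernels as Mass Functions]
{Martin Kernels as Mass Functions: Asymptotic Behavior of Caloric Functions on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

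\keywords{random walk, caloric function, mass function, Martin kernel, ratio limit theorem, rapid decay}
\subjclass[2020]{Primary: 60B15, 35B40, 35K08. Secondary: 20F67, 31C35, 43A15, 58J35.}

\begin{document}

\begin{abstract}
We study the large-time behavior in $\ell^p$ of solutions to the heat equation driven by a random walk on a countable group. For isotropic walks on affine buildings, Papageorgiou and Trojan showed that such a solution is asymptotic to the heat kernel times an explicit mass function. We prove this decoupling with no isotropy, and identify the mass function with the Martin kernel taken at the $\ell^p$ decay rate of the walk. For $p=2$ the result holds for every symmetric irreducible aperiodic walk on every countable group, and it has an analogue on every normal covering of a closed manifold. For $p\in(1,2)$ it holds under a divergence condition on the Green function. We verify the condition for all finitely supported walks on non-amenable hyperbolic groups and cocompact lattices in products of two hyperbolic spaces, and, for $p$ close to $1$, on all non-amenable groups with rapid decay. We also obtain a universal upper bound for the $\ell^p$ norm of the heat kernel, which is sharp for $p<2$.
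\end{abstract}

\maketitle

\section*{Introduction}
In Euclidean space, a solution to the heat equation eventually forgets all but one feature of its initial datum. If $k_t$ is the Gaussian kernel on $\RR^d$, $f\in L^1(\RR^d)$ and $u(t,\cdot)=f*k_t$, then for each $p\in[1,\infty]$,
\begin{equation}\label{eq:euclid}
	\lim_{t\to\infty}\frac{1}{\|k_t\|_{L^p}}\big\|u(t,\cdot)-M k_t\big\|_{L^p}=0,
	\qquad\text{where } M=\int_{\RR^d}f(x)\,{\rm d}x.
\end{equation}
Negative curvature destroys this picture. V\'azquez \cite{Vazquez} found that on real hyperbolic space \eqref{eq:euclid} holds in $L^1$ for radial data but may fail for other data. Anker, Papageorgiou and Zhang \cite{APZ} extended this to symmetric spaces of non-compact type, and Naik, Ray and Sarkar \cite{NRS} showed that for radial data the constant $M$ has to depend on $p$. Papageorgiou \cite{P1} restored \eqref{eq:euclid} for non-radial data by allowing $M$ to be a function of the space variable, the \emph{mass function}. Papageorgiou and Trojan \cite{PT} then constructed mass functions for isotropic finite range random walks on affine buildings, including the exotic ones. For recent work on trees and hyperbolic spaces see \cite{P2,CGM}.

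In all these results the heat kernel is radial, and precise information about it is available. For instance, \cite{PT} rests on the asymptotic formulas of \cite{Trojan}. This leaves open whether the decoupling is a product of spherical analysis or a property of diffusion, and what the mass function is when there is no formula for it. Our aim is to address both questions for $p\in[1,2]$, by methods that use no asymptotic formula for the heat kernel.

Let $\Gamma$ be a countably infinite group with identity $e$. A probability measure $\mu$ on $\Gamma$ is \emph{admissible} if its support generates $\Gamma$ as a semigroup and $\gcd\{n:\mu^{*n}(e)>0\}=1$. No moment condition is imposed. The heat kernel is $k_n=\mu^{*n}$. For $p\in[1,\infty)$ its decay rate in $\ell^p$ is
\[
	\varrho_p=\lim_{n\to\infty}\|k_n\|_{\ell^p}^{1/n}.
\]
Up to normalization, $-\log\varrho_p$ is the asymptotic R\'enyi entropy studied in \cite{GPT}. We have $\varrho_1=1$, and for symmetric $\mu$ the number $\varrho_2$ is the spectral radius of the walk.

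We say that $\Gamma$ is a \emph{lattice in a product of $r$ hyperbolic spaces} if it acts by isometries on proper geodesic Gromov hyperbolic spaces $X_1,\dots,X_r$, and the diagonal action on their product is proper and cocompact. For $r=1$ these are the hyperbolic groups. For $r=2$ the class contains the cocompact lattices in $\operatorname{SL}_2(\RR)\times\operatorname{SL}_2(\RR)$, and the simple groups of Burger and Mozes \cite{BuMo}, which act on affine buildings of type $\tilde{\rm A}_1\times\tilde{\rm A}_1$.

\begin{main_theorem}\label{thm:A}
Let $\mu$ be an admissible measure on a non-amenable group $\Gamma$, and let $p\in(1,\infty)$. Then
\[
	\|k_n\|_{\ell^p}\lesssim n^{-\frac{1}{2p'}}\varrho_p^n.
\]
If moreover $p<2$, $\mu$ is finitely supported and $\Gamma$ is a lattice in a product of $r$ hyperbolic spaces, then $\|k_n\|_{\ell^p}\gtrsim n^{-\theta}\varrho_p^n$ for every $\theta>r/p'$.
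\end{main_theorem}

For $p<2$ the upper bound is attained by isotropic walks on free groups, by \cite[Theorem A]{PT} in rank one. So the polynomial factor computed there for trees is the largest possible on any non-amenable group.

We turn to the main result. The caloric function with initial datum $f\in\ell^1(\Gamma)$ is
\[
	u(n,x)=\sum_{y\in\Gamma}f(y)k_n(y^{-1}x).
\]
Consider the Green function at the rate $\varrho_p$ and its Martin kernel,
\[
	g_p(x)=\sum_{n\geqslant0}\varrho_p^{-n}k_n(x),\qquad K_p(y,x)=\frac{g_p(y^{-1}x)}{g_p(x)}.
\]
The series converges whenever $\Gamma$ is non-amenable. If it diverges we put $K_p\equiv1$. For each $y$ the weight $w_p(y)=1+\sup_xK_p(y,x)$ is finite, and for $f\in\ell^1(w_p)$ we define the mass function
\begin{equation}\label{eq:mass}
	M_p(f)(x)=\sum_{y\in\Gamma}f(y)K_p(y,x).
\end{equation}

\begin{main_theorem}\label{thm:B}
Let $\mu$ be an admissible measure on $\Gamma$. Assume one of the following:
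\begin{enumerate}[label=(\roman*), ref=\roman*]
	\item\label{B1} $p=1$;
	\item\label{B2} $p=2$ and $\mu$ is symmetric;
	\item\label{B3} $p\in(1,2)$, $\mu$ is finitely supported, $\Gamma$ is a non-amenable lattice in a product of $r$ hyperbolic spaces, and $p'>r$ (which is automatic if $r\leqslant2$);
	\item\label{B4} $p\in(1,2)$, $\mu$ is finitely supported, $\Gamma$ is non-amenable and has rapid decay with exponent $D$, and $p'>2D$.
\end{enumerate}
Then for every $f\in\ell^1(w_p)$,
\begin{equation}\label{eq:main}
	\lim_{n\to\infty}\frac{1}{\|k_n\|_{\ell^p}}\big\|u(n,\cdot)-M_p(f)\,k_n\big\|_{\ell^p}=0.
\end{equation}
For every $f\in\ell^1(\Gamma)$, \eqref{eq:main} holds with $M_p(f)$ replaced by a truncation of the series \eqref{eq:mass} that does not depend on $n$.
\end{main_theorem}

Part \eqref{B1} is a reformulation of classical boundary theory \cite{Derriennic,KV}, and we include it for completeness. Part \eqref{B2} asks nothing of the group. It remains true when $g_2$ is replaced by any positive $h$ with $\mu*h\leqslant\varrho_2h$, see Theorem \ref{thm:p2}. This fits the observation in \cite{PT} that for $p=2$ two different mass functions work. Parts \eqref{B3} and \eqref{B4} follow from a criterion valid on any group, Theorem \ref{thm:crit}, and they allow non-symmetric walks. For finitely supported $f$ the convergence in these two cases has a polynomial rate.

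In particular, the whole range $p\in[1,2]$ is covered for every symmetric finitely supported admissible walk on a non-amenable lattice in a product of one or two hyperbolic spaces. Part \eqref{B4} applies to groups acting simply transitively on the vertices of an $\tilde{\rm A}_2$ building, exotic or not \cite{RRS}. It also applies to cocompact lattices in $\operatorname{SL}_3(\RR)$ \cite{Lafforgue}, to cocompactly cubulated groups \cite{CR} and to mapping class groups \cite{BeMi}.

The argument for $p=2$ carries over to continuous time and space.

\begin{main_theorem}\label{thm:C}
Let $\MM$ be a connected normal covering of a closed Riemannian manifold, with heat kernel $k_t$, and let $o\in\MM$. For each compactly supported $f\in L^1(\MM)$ there is a bounded function $M(f)$, given by \eqref{eq:massM}, such that
\[
	\lim_{t\to\infty}\frac{1}{\|k_t(o,\cdot)\|_{L^2}}\big\|e^{t\Delta}f-M(f)\,k_t(o,\cdot)\big\|_{L^2}=0.
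\]
\end{main_theorem}

Two limitations should be stated. First, we do not know whether \eqref{eq:main} holds for every group when $p\in(1,2)$. For $\tilde{\rm A}_2$ groups we reach only $p=2$ and $p$ close to $1$. Second, we do not treat $p>2$. There the Martin kernel is the wrong mass function already on trees, see Remark \ref{rem:p>2}, and the problem is tied to pointwise ratio limits. Those are known for symmetric walks on amenable groups \cite{Avez} and, under finite support, on hyperbolic groups \cite{Gouezel}, but they can fail on general graphs and manifolds \cite{Kozma,Li}.

Our proofs compare the heat kernel with the Green function. For $p=2$ the comparison comes from the classical ground state representation. For $p<2$ no quadratic form is available, and we use the minimum of the heat kernel and a multiple $tg_p$ of the Green function. After a short average in time this minimum is superharmonic, and it has a charge wherever the two functions cross. If $g_p\notin\ell^p$, a superharmonic function in $\ell^p$ can carry only a small charge. Hence crossings are rare for every $t$, and the quotient of the two functions is nearly constant under a step of the walk. The use of levels is modeled on upcrossing inequalities for supermartingales, and the divergence condition on its namesake in Patterson--Sullivan theory.

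To verify divergence we prove a convolution inequality in $\ell^p$ with the optimal power of the radius. Inequalities of this type, with an unspecified power, form property $({\rm RD})_p$ of \cite{LY}. Our proof borrows the counting of centroids from \cite{CR,BeMi}, and it uses a covering similar to the semi-separated pair decompositions of computational geometry \cite{Varadarajan}.

Section \ref{sec:1} collects the facts about Green functions that we need. Theorem \ref{thm:A} is proved in Section \ref{sec:2}. Section \ref{sec:3} contains the ratio limit theorems, which are the core of the paper, and in Section \ref{sec:4} we deduce Theorem \ref{thm:B} and prove Theorem \ref{thm:C}. The convolution inequality is proved in Appendix \ref{sec:A}.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $\ell^p(\Gamma)$, $p'$ for the conjugate exponent, and $(f*\vphi)(x)=\sum_yf(y)\vphi(y^{-1}x)$. The relation $A\lesssim B$ means $A\leqslant CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Constants may depend on $\Gamma$, $\mu$, $p$ and on a group element that has been fixed, but never on the time.

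\section{Random walks on groups}\label{sec:1}
From now on $\mu$ is admissible and $p\in[1,\infty)$ is fixed.

\subsection{Green functions}
For non-negative $f$ and $\vphi$, the inequality $(\sum c_i)^p\geqslant\sum c_i^p$ gives
\begin{equation}\label{eq:super}
	\|f*\vphi\|_p\geqslant\|f\|_p\|\vphi\|_p.
\end{equation}
By Fekete's lemma, $\varrho_p$ exists and equals $\sup_n\|k_n\|_p^{1/n}$. We normalize the heat kernel by setting $a_n=\varrho_p^{-n}k_n$. Then
\begin{equation}\label{eq:an}
	\|a_n\|_p\leqslant1,\qquad\lim_{n\to\infty}\|a_n\|_p^{1/n}=1,\qquad\|a_{n+1}\|_p\leqslant\varrho_p^{-1}\|a_n\|_p.
\end{equation}
We drop the index $p$ from $g_p$ and $K_p$, and for $\eps\in(0,1)$ we put
\[
	g=\sum_{n\geqslant0}a_n,\qquad g_\eps=\sum_{n\geqslant0}(1-\eps)^na_n.
\]
By \eqref{eq:an}, $g_\eps\in\ell^p$. The function $g$ is finite either everywhere or nowhere. Since $\varrho_p\geqslant\limsup_nk_n(e)^{1/n}$, it is finite when $\Gamma$ is non-amenable. Indeed, by a theorem of Guivarc'h, on such a group the Green function converges at its radius of convergence, see \cite[Theorem 7.8]{Woess}.

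Counting only those paths from $e$ to $yx$ that visit $y$, and cutting them at the first visit, we get
\begin{equation}\label{eq:first}
	g_\eps(e)\,g_\eps(yx)\geqslant g_\eps(y)\,g_\eps(x),\qquad x,y\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:Y}
Let $p>1$ and suppose that $g$ is finite. Then for every $n\geqslant0$,
\[
	\sum_{y\in\Gamma}a_n(y)g(y)^{p-1}\leqslant g(e)^{p-1}.
\]
\end{lemma}
\begin{proof}
We have $g_\eps\geqslant(1-\eps)^na_n*g_\eps$. Multiplying by $g_\eps^{p-1}$, summing, and using \eqref{eq:first}, we obtain
\begin{align*}
	\|g_\eps\|_p^p&\geqslant(1-\eps)^n\sum_{x,y}a_n(y)g_\eps(x)g_\eps(yx)^{p-1}\\
	&\geqslant(1-\eps)^ng_\eps(e)^{1-p}\,\|g_\eps\|_p^p\sum_ya_n(y)g_\eps(y)^{p-1}.
\end{align*}
Now divide by $\|g_\eps\|_p^p$ and let $\eps\to0$.
\end{proof}

\subsection{Martin kernels}
A function $h\geqslant0$ is called \emph{superharmonic} if $a_1*h\leqslant h$. If $g$ is finite, it is superharmonic, because
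\begin{equation}\label{eq:pole}
	g=\delta_e+a_1*g.
\end{equation}
For a positive superharmonic $h$ and a function $\psi$ on $\Gamma$ we set
\[
	K_h(y,x)=\frac{h(y^{-1}x)}{h(x)},\qquad D^h_y\psi(x)=\psi(y^{-1}x)-K_h(y,x)\psi(x).
\]
We omit $h$ from the notation when $h=g$, or when $g$ is infinite and $h\equiv1$. In the cases of Theorem \ref{thm:B}, an infinite $g$ can occur only in \eqref{B1} and \eqref{B2}. Then $\varrho_p=1$, in case \eqref{B2} by Kesten's criterion, so constants are indeed superharmonic.

Since $h\geqslant a_m*h$ for every $m$, we have the Harnack inequality
\begin{equation}\label{eq:harnack}
	K_h(y,x)\leqslant a_m(y)^{-1}\qquad\text{whenever }a_m(y)>0.
\end{equation}
Thus each $D_y^h$ is bounded on $\ell^p$.

\begin{lemma}\label{lem:gen}
For each $y\in\Gamma$ there are $s_1,\dots,s_l\in\supp\mu$ such that $\|D^h_y\psi\|_p\lesssim\sum_i\|D^h_{s_i}\psi\|_p$ for all $\psi\in\ell^p$.
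\end{lemma}
\begin{proof}
Write $y=s_1\cdots s_l$, and iterate the identity
\[
	D^h_{yz}\psi(x)=D^h_z\psi(y^{-1}x)+K_h(z,y^{-1}x)\,D^h_y\psi(x),
\]
using \eqref{eq:harnack}.
\end{proof}

\subsection{A binomial decomposition}
By aperiodicity, $k_N(e)>0$ for all large $N$. For such an $N$ let $\beta=a_N(e)/2\in(0,\frac12]$, and write $a_N=\beta\delta_e+(1-\beta)b$, where $b\geqslant0$. For $0\leqslant i<N$ and $m\geqslant0$ we then have
\begin{equation}\label{eq:binom}
	a_{mN+i}=\sum_{j=0}^mB_m(j)\,b_j,\qquad b_j=a_i*b^{*j},\qquad B_m(j)=\binom mj(1-\beta)^j\beta^{m-j}.
\end{equation}

\subsection{Convolution inequalities}\label{sec:conv}
Let $\Gamma$ be finitely generated, with a fixed word length. We say that $\Gamma$ satisfies $({\rm R}_{p,\theta})$ if there is $C>0$ such that
\[
	\|f*\vphi\|_p\leqslant CL^\theta\|f\|_p\|\vphi\|_p
\]
for all $L\geqslant1$, all $f$ supported in the ball of radius $L$, and all $\vphi\in\ell^p$. Rapid decay with exponent $D$ means $({\rm R}_{2,D})$. Every finitely generated group satisfies $({\rm R}_{1,0})$, so by bilinear Riesz--Thorin interpolation $({\rm R}_{2,D})$ implies $({\rm R}_{p,2D/p'})$ for $p\in(1,2)$. By Theorem \ref{thm:conv}, a lattice in a product of $r$ hyperbolic spaces satisfies $({\rm R}_{p,\theta})$ for all $p\in(1,2)$ and $\theta>r/p'$.

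Hence, in cases \eqref{B3} and \eqref{B4} of Theorem \ref{thm:B}, the group satisfies $({\rm R}_{p,\theta})$ for some $\theta<1$.

\section{Norm estimates of heat kernels}\label{sec:2}
Theorem \ref{thm:A} follows from the two results of this section and Section \ref{sec:conv}.

\subsection{The upper bound}
\begin{theorem}\label{thm:upper}
Let $p\in(1,\infty)$ and suppose that $g$ is finite. Then $\|a_n\|_p\lesssim n^{-\frac1{2p'}}$.
\end{theorem}
\begin{proof}
Since $\sum_{m\geqslant j}B_m(j)=(1-\beta)^{-1}$, summing \eqref{eq:binom} over $m$ gives $\sum_jb_j\leqslant g$. Moreover, $\max_jB_m(j)\lesssim(m+1)^{-1/2}$. Therefore $a_n\lesssim n^{-1/2}g$ uniformly on $\Gamma$, and by Lemma \ref{lem:Y},
\[
	\|a_n\|_p^p\lesssim n^{-\frac{p-1}2}\sum_ya_n(y)g(y)^{p-1}\lesssim n^{-\frac{p-1}2}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}
\begin{proposition}\label{prop:lower}
Suppose that $\mu$ is finitely supported and that $\Gamma$ satisfies $({\rm R}_{p,\theta})$. Then for $n\geqslant1$ and $\eps\in(0,\frac12]$,
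\[
	\|a_n\|_p\gtrsim n^{-\theta},\qquad\|g_\eps\|_p\gtrsim\eps^{\theta-1}.
\]
\end{proposition}
\begin{proof}
If $f$ is supported in the ball of radius $L$, then iterating $({\rm R}_{p,\theta})$ gives
\begin{equation}\label{eq:gelfand}
	\limsup_{m\to\infty}\|f^{*m}\|_p^{1/m}\leqslant CL^\theta\|f\|_p.
\end{equation}
For $f=a_n$ we may take $L\approx n$, and the left-hand side equals $1$ by \eqref{eq:an}. This is the first estimate.

Next let $J=\lceil1/\eps\rceil$ and $f=a_0+\dots+a_{J-1}$. Then $f^{*m}$ is a sum of $J^m$ terms $a_l$ with $l<mJ$. One value of $l$ occurs at least $J^m/(mJ)$ times, so by the first estimate $\|f^{*m}\|_p\gtrsim J^m(mJ)^{-1-\theta}$. Now \eqref{eq:gelfand} yields $J\lesssim J^\theta\|f\|_p$. It remains to note that $g_\eps\geqslant f/4$.
\end{proof}

\section{Ratio limits for heat kernels}\label{sec:3}
The goal of this section is to show that, for each $y\in\Gamma$,
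\begin{equation}\label{eq:ratio}
	\|D_ya_n\|_p=o(\|a_n\|_p)\qquad\text{as }n\to\infty.
\end{equation}
This is \eqref{eq:main} for $f=\delta_y$.

\subsection{Ratios in time}
The following lemma is a quantitative $\ell^p$ version of the usual binomial smoothing argument.

\begin{lemma}\label{lem:time}
Suppose that $\|a_n\|_p\gtrsim n^{-A}$ for some $A\geqslant0$. Then for $n\geqslant2$,
\[
	\|a_{n+1}-a_n\|_p\lesssim\Big(\frac{\log n}{n}\Big)^{1/2}\|a_n\|_p.
\]
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Fix $N$ with $k_N(e)>0$ and use \eqref{eq:binom}. Given $j\geqslant0$, there is $m$ with $\lfloor(m+1)(1-\beta)\rfloor=j$. Then $j$ is a mode of $B_m$, so $B_m(j)\geqslant\frac1{m+1}\geqslant\frac1{2(j+1)}$. By \eqref{eq:binom} and \eqref{eq:an},
\[
	\|b_j\|_p\leqslant2(j+1).
\]
Now write $n=mN+i$. A direct computation gives
\[
	a_{n+N}-a_n=\sum_{j=0}^{m+1}\frac{j-(m+1)(1-\beta)}{(m+1)\beta}\,B_{m+1}(j)\,b_j.
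\]
Let $\Lambda>0$. The terms with $|j-(m+1)(1-\beta)|\leqslant\Lambda((m+1)\log n)^{1/2}$ contribute, pointwise, at most $C\Lambda(n^{-1}\log n)^{1/2}a_{n+N}$. By Hoeffding's inequality the remaining $j$ have total $B_{m+1}$-mass at most $2n^{-2\Lambda^2}$, so they contribute a function of norm $O(n^{1-2\Lambda^2})$. Taking $\Lambda$ large, and using the hypothesis together with \eqref{eq:an}, we get
\[
	\|a_{n+N}-a_n\|_p\lesssim(n^{-1}\log n)^{1/2}\|a_n\|_p.
\]
We choose $N$ so that this applies to both $N$ and $N+1$. The lemma follows from the identity
$a_{n+1}-a_n=(a_{n+N+1}-a_n)-(a_{n+1+N}-a_{n+1})$.
\end{proof}

\subsection{The case $p=1$}
Let $\PP_y$ be the law of the random walk $(X_n)$ started at $y$. We use two classical facts.
\begin{enumerate}[label=(\alph*)]
	\item The sequence $K(y,X_n)$ converges $\PP_e$-almost surely to a limit $Z_y$, and $\PP_y=Z_y\PP_e$ on the $\sigma$-algebra of shift-invariant events. For transient walks this is the convergence to the Martin boundary and the identification of the Poisson boundary, see \cite[\S24]{Woess}. For recurrent walks $K\equiv1$, and each invariant event has probability $0$ or $1$ independently of the starting point.
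	\item If $\|k_{n+1}-k_n\|_1\to0$, then the tail and the invariant $\sigma$-algebras coincide modulo null sets, for every initial distribution \cite{Derriennic}.
\end{enumerate}

\begin{proposition}\label{prop:p1}
If $p=1$, then \eqref{eq:ratio} holds.
\end{proposition}
\begin{proof}
Lemma \ref{lem:time} applies with $A=0$. Hence by (a) and (b) the signed measure $\PP_y-Z_y\PP_e$ vanishes on the tail $\sigma$-algebra. By the backward martingale theorem its total variation $V_n$ on $\sigma(X_n,X_{n+1},\dots)$ tends to zero. Finally,
\[
	\|D_yk_n\|_1\leqslant V_n+\int|Z_y-K(y,X_n)|\,{\rm d}\PP_e,
\]
and the integral tends to zero by \eqref{eq:harnack} and bounded convergence.
\end{proof}

\subsection{The case $p=2$}
\begin{theorem}\label{thm:p2}
Let $\mu$ be symmetric and $p=2$. Let $h$ be any positive superharmonic function. Then for each $y\in\Gamma$,
\[
	\|D_y^ha_n\|_2+\|a_{n+1}-a_n\|_2\lesssim\eps_n\|a_n\|_2,
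	\qquad\text{where }\ \eps_n=\bigg(\frac1n\log\frac{\|a_{\lfloor n/2\rfloor}\|_2}{\|a_n\|_2}\bigg)^{1/2}.
\]
We always have $\eps_n\to0$. If $\|a_n\|_2\approx n^{-\alpha}$ for some $\alpha$, then $\eps_n\lesssim n^{-1/2}$.
\end{theorem}
\begin{proof}
The last two assertions are immediate from \eqref{eq:an}. The operator $T\psi=a_1*\psi$ is self-adjoint on $\ell^2$, and its norm is $1$ by Kesten's formula for the spectral radius. For real $\psi\in\ell^2$, expanding the square and using the symmetry of $\mu$ gives the ground state representation
\[
	\frac12\sum_{s,x}a_1(s)\frac{|D^h_s\psi(x)|^2}{K_h(s,x)}
	=\sum_x\psi(x)^2\frac{Th(x)}{h(x)}-\sprod{T\psi}{\psi}
	\leqslant\sprod{(I-T)\psi}{\psi}.
\]
In view of \eqref{eq:harnack}, for $s\in\supp\mu$,
\[
	\|D^h_s\psi\|_2^2\leqslant2a_1(s)^{-2}\sprod{(I-T)\psi}{\psi}.
\]
Also $\|(I-T)\psi\|_2^2\leqslant2\sprod{(I-T)\psi}{\psi}$. By Lemma \ref{lem:gen}, it is enough to show that
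\begin{equation}\label{eq:energy}
	\sprod{(I-T)a_n}{a_n}\lesssim\eps_n^2\|a_n\|_2^2.
\end{equation}

Take an odd $N$ with $c=a_N(e)>0$. The operator $T^N-cI$ is self-adjoint with a non-negative kernel, so its norm is the top of its spectrum, which is $1-c$. Hence $T^N\geqslant(2c-1)I$, and $-1$ is not in the spectrum of $T$. Consequently $I-T\leqslant C(I-T^2)$.

The sequence $v_n=\|a_n\|_2^2=\sprod{T^{2n}\delta_e}{\delta_e}$ is non-increasing and log-convex. With $m=\lfloor n/2\rfloor$ we obtain
\[
	\frac{\sprod{(I-T^2)a_n}{a_n}}{v_n}=1-\frac{v_{n+1}}{v_n}\leqslant\log\frac{v_n}{v_{n+1}}\leqslant\frac1{n-m}\log\frac{v_m}{v_n},
\]
which proves \eqref{eq:energy}.
\end{proof}

\begin{remark}
Since $k_{2n}(y)=\sum_xk_n(y^{-1}x)k_n(x)$, Theorem \ref{thm:p2} shows that on every group
\[
	\frac{k_{2n}(y)}{k_{2n}(e)}=\sum_xK_h(y,x)\frac{k_n(x)^2}{\|k_n\|_2^2}+O(\eps_n).
\]
For amenable $\Gamma$ and $h\equiv1$ this is the ratio limit theorem of Avez \cite{Avez}.
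\end{remark}

\subsection{The case $p\in(1,2)$}
The next theorem uses no symmetry, no moment condition and no geometry.

\begin{theorem}\label{thm:crit}
Let $p\in(1,2)$. Suppose that $g$ is finite and that $\|a_n\|_p\gtrsim n^{-A}$ for some $A$. Then for each $y\in\Gamma$ and all large $n$,
\[
	\frac{\|D_ya_n\|_p}{\|a_n\|_p}\lesssim\frac{(\log n)^{1/2}}{n^{1/4}}+\bigg(\frac{\log n}{\|g_\eps\|_p^p}\bigg)^{\frac1{p+1}},
	\qquad\text{where }\eps=n^{-1/4}.
\]
In particular, \eqref{eq:ratio} holds provided that
\begin{equation}\label{eq:div}
	\lim_{\eps\to0}\frac{\|g_\eps\|_p^p}{\log(1/\eps)}=\infty.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:gen} we may assume that $y=s\in\supp\mu$.

\smallskip\noindent
\emph{Step 1: averaging in time.} We replace $a_n$ by
\[
	\psi=\eps\sum_{j\geqslant0}(1-\eps)^ja_{n+j}.
\]
Then $\psi\leqslant g$ and
\begin{equation}\label{eq:psisuper}
	\psi=\eps a_n+(1-\eps)a_1*\psi\geqslant(1-\eps)a_1*\psi.
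\end{equation}
By Lemma \ref{lem:time}, there is $\eta\approx(n^{-1}\log n)^{1/2}$ such that $\|a_{m+1}-a_m\|_p\leqslant\eta\|a_m\|_p$ for all $m\geqslant n$. Thus $\|a_{n+j}\|_p\leqslant(1+\eta)^j\|a_n\|_p$. For large $n$ we have $\eta\leqslant\eps/2$, and summation by parts gives
\begin{equation}\label{eq:close}
	\|\psi-a_n\|_p\leqslant\sum_{j\geqslant0}(1-\eps)^{j+1}\|a_{n+j+1}-a_{n+j}\|_p\leqslant\frac{2\eta}{\eps}\|a_n\|_p.
\end{equation}
In particular $\|\psi\|_p\approx\|a_n\|_p$. Since $D_s$ is bounded, \eqref{eq:close} accounts for the first term in the assertion. It remains to estimate $D_s\psi$.

\smallskip\noindent
\emph{Step 2: the charge at level $t$ is small.} For $t>0$ let
\[
	v_t=\min\{\psi,tg\},\qquad\sigma_t=v_t-(1-\eps)a_1*v_t.
\]
By \eqref{eq:pole} and \eqref{eq:psisuper}, $\sigma_t\geqslant0$. Iterating the identity $v_t=\sigma_t+(1-\eps)a_1*v_t$, we get $\psi\geqslant v_t\geqslant g_\eps*\sigma_t$. Hence by \eqref{eq:super},
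\begin{equation}\label{eq:charge}
	\|\sigma_t\|_p^p\leqslant\frac{\|\psi\|_p^p}{\|g_\eps\|_p^p}\qquad\text{for every }t>0.
\end{equation}

\smallskip\noindent
\emph{Step 3: every crossing carries a charge.} Let $\vphi=\psi/g$, so that $0\leqslant\vphi\leqslant1$. For $x\in\Gamma$ we write $x'=s^{-1}x$. Then
\begin{equation}\label{eq:Dphi}
	D_s\psi(x)=g(x')\big(\vphi(x')-\vphi(x)\big).
\end{equation}
We claim that if $t$ lies between $\vphi(x)$ and $\vphi(x')$, then
\begin{equation}\label{eq:cross}
	\sigma_t(x)\geqslant(1-\eps)a_1(s)\,g(x')\,|\vphi(x')-t|.
\end{equation}
Indeed, suppose that $\vphi(x)\leqslant t\leqslant\vphi(x')$. Then $v_t(x)=\psi(x)$, and by \eqref{eq:psisuper},
\[
	\sigma_t(x)\geqslant(1-\eps)\big(a_1*(\psi-v_t)\big)(x)\geqslant(1-\eps)a_1(s)\big(\psi(x')-tg(x')\big).
\]
If $\vphi(x')\leqslant t\leqslant\vphi(x)$, then $v_t(x)=tg(x)$, and by \eqref{eq:pole},
\[
	\sigma_t(x)\geqslant(1-\eps)\big(a_1*(tg-v_t)\big)(x)\geqslant(1-\eps)a_1(s)\big(tg(x')-\psi(x')\big).
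\]
This proves \eqref{eq:cross}.

\smallskip\noindent
\emph{Step 4: integration over the levels.} Let $\tau=n^{-B}$, where $B>0$ will be fixed in Step 5. Put
\[
	\chi=\max\{\vphi,\tau\},\qquad d(x)=|\chi(x')-\chi(x)|,\qquad m(x)=\max\{\vphi(x),\vphi(x')\}.
\]
Suppose that $d(x)>0$. The interval with endpoints $\chi(x)$ and $\chi(x')$ lies in $[\tau,1]$ and between $\vphi(x)$ and $\vphi(x')$, and its right endpoint is $m(x)$. For $t$ in this interval, $|\vphi(x')-t|\geqslant|\chi(x')-t|$. Therefore \eqref{eq:cross} gives
\[
	\int_\tau^1\sigma_t(x)^p\,\frac{{\rm d}t}{t}\gtrsim g(x')^p\,\frac{d(x)^{p+1}}{m(x)}.
\]
Summing over $x$ and using \eqref{eq:charge}, we obtain
\[
	\sum_{x:\,d(x)>0}g(x')^p\,\frac{d(x)^{p+1}}{m(x)}\lesssim\frac{\log n}{\|g_\eps\|_p^p}\,\|\psi\|_p^p.
\]
On the other hand, $g(x')m(x)\leqslant\psi(x')+K(s,x)\psi(x)$, so $\sum_xg(x')^pm(x)^p\lesssim\|\psi\|_p^p$ by \eqref{eq:harnack}. H\"older's inequality with exponents $\frac{p+1}p$ and $p+1$ now yields
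\begin{equation}\label{eq:bulk}
	\Big(\sum_xg(x')^pd(x)^p\Big)^{1/p}\lesssim\bigg(\frac{\log n}{\|g_\eps\|_p^p}\bigg)^{\frac1{p+1}}\|\psi\|_p.
\end{equation}

\smallskip\noindent
\emph{Step 5: the low levels.} Since $\vphi=\chi-\tau+v_\tau/g$, formula \eqref{eq:Dphi} gives
\[
	|D_s\psi(x)|\leqslant g(x')d(x)+|D_sv_\tau(x)|.
\]
The function $\psi$ is a convex combination of the functions $a_{n+j}$, so by Lemma \ref{lem:Y},
\[
	\|D_sv_\tau\|_p^p\lesssim\|v_\tau\|_p^p\leqslant\tau^{p-1}\sum_x\psi(x)g(x)^{p-1}\leqslant\tau^{p-1}g(e)^{p-1}.
\]
We choose $B$ with $B(p-1)\geqslant p(A+1)$. Then $\|D_sv_\tau\|_p\lesssim n^{-1}\|a_n\|_p$. Together with \eqref{eq:close} and \eqref{eq:bulk}, this completes the proof.
\end{proof}

\begin{remark}\label{rem:p>2}
Formula \eqref{eq:ratio} is false for $p>2$. Consider the lazy simple random walk on a free group whose Cayley graph is a $(q+1)$-regular tree. By \cite[Theorem A and Section 3]{PT}, $\|k_n\|_p\approx k_n(e)$, and $k_n(y)/k_n(e)$ tends to the ground spherical function $(1+\frac{q-1}{q+1}|y|)q^{-|y|/2}$. However, $K_p(y,e)=q^{-|y|/2}$.
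\end{remark}

\section{Asymptotic behavior of caloric functions}\label{sec:4}
In the first two subsections we assume one of the hypotheses of Theorem \ref{thm:B}. Then for every $y\in\Gamma$,
\begin{equation}\label{eq:both}
	\|D_ya_n\|_p=o(\|a_n\|_p)\qquad\text{and}\qquad\|a_{n+1}-a_n\|_p=o(\|a_n\|_p).
\end{equation}
In case \eqref{B1} this is Proposition \ref{prop:p1} with Lemma \ref{lem:time}. In case \eqref{B2} it is Theorem \ref{thm:p2}. In cases \eqref{B3} and \eqref{B4} the function $g$ is finite and $({\rm R}_{p,\theta})$ holds with some $\theta<1$. By Proposition \ref{prop:lower}, Lemma \ref{lem:time} and Theorem \ref{thm:crit} apply, and $\|g_\eps\|_p^p\gtrsim\eps^{-p(1-\theta)}$. This gives \eqref{eq:both} with a polynomial rate.

\subsection{Weighted initial data}
Let $f\in\ell^1(w_p)$. Then $M_p(f)$ is bounded, and
\[
	u(n,\cdot)-M_p(f)k_n=\sum_{y\in\Gamma}f(y)D_yk_n.
\]
We have $\|D_yk_n\|_p\leqslant w_p(y)\|k_n\|_p$ for all $y$ and $n$. So \eqref{eq:main} follows from \eqref{eq:both} by dominated convergence. This proves the first assertion of Theorem \ref{thm:B}.

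\subsection{Summable initial data}
The second assertion of Theorem \ref{thm:B} is made precise as follows.

\begin{theorem}\label{thm:l1}
There are finite sets $F_y\subset\Gamma$, $y\in\Gamma$, such that for every $f\in\ell^1(\Gamma)$ the series
\[
	\tilde M_p(f)(x)=\sum_{y:\,x\notin F_y}f(y)K(y,x)
\]
converges absolutely at each $x$, and $\|u(n,\cdot)-\tilde M_p(f)k_n\|_p=o(\|k_n\|_p)$.
\end{theorem}
\begin{proof}
If $g$ is infinite, then $w_p\equiv2$ and we take $F_y=\emptyset$. Suppose that $g$ is finite. We claim that
\begin{equation}\label{eq:escape}
	a_n(x)=o(\|a_n\|_p)\qquad\text{for each }x\in\Gamma.
\end{equation}
Let $\psi$ be a pointwise limit of a subsequence of $a_n/\|a_n\|_p$. By \eqref{eq:both}, $D_y\psi=0$ for all $y$, so $\psi$ is a multiple of $g$. By \eqref{eq:both} and dominated convergence, also $a_1*\psi=\psi$. In view of \eqref{eq:pole}, $\psi=0$, which proves the claim.

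Enumerate $\Gamma=\{y_1,y_2,\dots\}$. By \eqref{eq:both}, for each $j$ the inequality $\|K(y_j,\cdot)k_n\|_p\leqslant2\|k_n\|_p$ fails for only finitely many $n$. Since $K(y_j,\cdot)$ is bounded, we can choose a finite set $F_{y_j}\supset\{y_1,\dots,y_j\}$ such that
\[
	\|\ind_{\Gamma\setminus F_{y_j}}K(y_j,\cdot)k_n\|_p\leqslant2\|k_n\|_p\qquad\text{for all }n.
\]
At each $x$ the series defining $\tilde M_p(f)(x)$ then has finitely many terms. The quotient
\[
	\|k_n\|_p^{-1}\,\big\|k_n(y^{-1}\cdot)-\ind_{\Gamma\setminus F_y}K(y,\cdot)k_n\big\|_p
\]
is at most $3$ for all $y$ and $n$. For fixed $y$ it tends to zero, by \eqref{eq:both} and \eqref{eq:escape}. We conclude by dominated convergence.
\end{proof}

\subsection{Covering manifolds}
Let $\MM$ be as in Theorem \ref{thm:C}, with deck group $\Gamma$ and a relatively compact Borel fundamental domain $F$. Let $\lambda_0$ be the bottom of the $L^2$ spectrum of $-\Delta$, and let $L=-\Delta-\lambda_0$. There is a positive smooth $h$ with $Lh=0$, see \cite{Sullivan}. For $x\in\gamma F$ we set
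\begin{equation}\label{eq:massM}
	K(y,x)=\frac{h(\gamma^{-1}y)}{h(\gamma^{-1}o)},\qquad M(f)(x)=\int_\MM f(y)K(y,x)\,{\rm d}y.
\end{equation}
For compactly supported $f\in L^1(\MM)$, the function $M(f)$ is bounded by the Harnack inequality.

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\MM$ is compact, then $h$ is constant and the theorem is classical. Otherwise choose bounded connected smooth domains $U\Subset U'$ with $\{o\}\cup\supp f\subset U$, and an integer $N>\frac14\dim\MM$. For every positive solution $\tilde h$ of $L\tilde h=0$ on $\MM$ and every smooth $v$ we have
\begin{equation}\label{eq:local}
	\sup_U\Big|v-\frac{v(o)}{\tilde h(o)}\tilde h\Big|^2\lesssim\int_{U'}\Big(\tilde h^2|\nabla(v/\tilde h)|^2+\sum_{j=1}^N|L^jv|^2\Big).
\end{equation}
Indeed, $\tilde h\approx\tilde h(o)$ on $U'$ by the Harnack inequality. The Poincar\'e inequality then gives a constant $c$ such that $\int_{U'}|v-c\tilde h|^2$ is bounded by the right-hand side of \eqref{eq:local}. Since $L^j(v-c\tilde h)=L^jv$ for $j\geqslant1$, interior elliptic estimates give the same bound for $\sup_U|v-c\tilde h|^2$. Evaluating at $o$ eliminates $c$.

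For $x=\gamma x_0$ with $x_0\in F$, apply \eqref{eq:local} to $v=k_t(\cdot,x)$ and $\tilde h=h(\gamma^{-1}\cdot)$. After a change of variables, the right-hand side becomes the integral over $\gamma^{-1}U'$ of the same expression formed from $v_0=k_t(\cdot,x_0)$ and $h$. The sets $\gamma^{-1}U'$ have bounded overlap. Moreover,
\[
	\int_\MM h^2|\nabla(v_0/h)|^2\leqslant\sprod{Lv_0}{v_0}.
\]
For smooth compactly supported functions this is an identity, and it extends to $v_0$ by density and Fatou's lemma. Summing over $\gamma$ and integrating over $x_0\in F$, we get
\begin{equation}\label{eq:spec}
	\int_\MM\sup_{y\in U}\big|k_t(y,x)-K(y,x)k_t(o,x)\big|^2\,{\rm d}x
	\lesssim\int_0^\infty\Big(\lambda+\sum_{j=1}^N\lambda^{2j}\Big)e^{-2t(\lambda+\lambda_0)}\,\nu({\rm d}\lambda),
\end{equation}
where $\nu(E)=\operatorname{Tr}(\ind_F\ind_E(L)\ind_F)$.

A non-zero projection commuting with $\Gamma$ has a non-zero compression to $L^2(F)$. Hence the support of $\nu$ is the spectrum of $L$, and it contains $0$. It follows that the right-hand side of \eqref{eq:spec} is of smaller order than
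\[
	\int_0^\infty e^{-2t(\lambda+\lambda_0)}\,\nu({\rm d}\lambda)=\int_Fk_{2t}(x_0,x_0)\,{\rm d}x_0.
\]
By the parabolic Harnack inequality, for $t\geqslant1$ and $x_0\in F$,
\[
	k_{2t}(x_0,x_0)\lesssim k_{2t+2}(o,o)\leqslant k_{2t}(o,o)=\|k_t(o,\cdot)\|_{L^2}^2.
\]
Integrating against $f(y)\,{\rm d}y$ finishes the proof.
\end{proof}

\appendix

\section{Convolution on products of hyperbolic spaces}\label{sec:A}

\begin{theorem}\label{thm:conv}
Let $\Gamma$ be a lattice in a product of $r$ hyperbolic spaces, and let $p\in(1,2)$. If $L\geqslant2$ and $f$ is supported in the ball of radius $L$, then for all $\vphi\in\ell^p$,
\[
	\|f*\vphi\|_p\lesssim L^{r/p'}(\log L)^r\,\|f\|_p\|\vphi\|_p.
\]
\end{theorem}

Indicator functions of boxes in $\mathbb Z^r$ show that the power $r/p'$ cannot be lowered. The proof rests on a covering lemma, which is where the assumption $p<2$ enters.

\begin{lemma}\label{lem:cover}
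Let $X$ be a proper geodesic hyperbolic space with a cocompact isometry group. Fix $o\in X$ and $p\in(1,2)$. There is $C>0$ with the following property. Let $L\geqslant2$, and let $Q$ and $P$ be finitely supported measures on $X$, with $Q$ supported in $B(o,L)$. Then there are finitely many triples $(E_R,F_R,c_R)$, with $E_R,F_R\subset X$ and $c_R\in B(o,CL)$, such that
\begin{enumerate}[label=(\alph*)]
	\item each $(x,z)\in\supp Q\times\supp P$ belongs to some $E_R\times F_R$ for which $c_R$ is within distance $C$ of a geodesic from $x$ to $z$;
	\item $\sum_R\big(Q(E_R)P(F_R)\big)^{1/p}\leqslant C\log L\,\big(Q(X)P(X)\big)^{1/p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $X$ is quasi-isometric to a connected graph of bounded degree. By the stability of geodesics \cite[III.H.1.7]{BH}, the assertion is invariant under quasi-isometries. So we may assume that $X$ is such a graph, with $\delta$-thin triangles in the sense of \cite[III.H.1.16]{BH}. We may also assume that $Q$ and $P$ are probability measures. Let $\omega$ be the largest cardinality of a ball of radius $\delta$.

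Fix a geodesic spanning tree rooted at $o$. Write $|x|=d(o,x)$, and for $j\leqslant|x|$ let $x_j$ be the ancestor of $x$ at level $j$. Let $Q[v]$ and $P[v]$ be the masses of the set of descendants of $v$, including $v$. Let $k(x,z)$ be the largest integer $k\leqslant\min\{|x|,|z|\}$ such that $d(x_j,z_j)\leqslant\delta$ for all $j\leqslant k$. By thinness, $k(x,z)$ is at least the integer part of the Gromov product of $x$ and $z$ at $o$. Consequently,
\begin{equation}\label{eq:near}
	x_j\text{ and }z_j\text{ are within }\delta+1\text{ of a geodesic }[x,z]\text{ whenever }j\geqslant k(x,z)
\end{equation}
and they are defined. For $x\in\supp Q$ we have $k(x,z)\leqslant L$.

We cover the pairs with $P[z_k]\leqslant Q[x_k]$, where $k=k(x,z)$. The remaining pairs are covered in the same way after exchanging $Q$ and $P$, since the argument uses $L$ only through the bound $k\leqslant L$.

\smallskip\noindent
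\emph{Chains.} For $\alpha\in\{1,\frac12,\frac14,\dots\}$ let
\[
	V_\alpha=\{v:|v|\leqslant L,\ \alpha/2<Q[v]\leqslant\alpha\}.
\]
A vertex of $V_\alpha$ has at most one child in $V_\alpha$, and $Q[\cdot]$ is monotone along the tree. Hence $V_\alpha$ splits into maximal chains $\pi=(\pi_t,\dots,\pi_b)$, indexed by level. Their first vertices have disjoint sets of descendants, so there are at most $2/\alpha$ chains. For a descendant $x$ of $\pi_t$, let $j_\pi(x)$ be the largest $j\in[t,b]$ with $x_j=\pi_j$. For any $z$ let $\kappa_\pi(z)=k(\pi_b,z)$, and set
\[
	Z_\pi=\big\{z:\kappa_\pi(z)\geqslant t\text{ and }P[z_{\kappa_\pi(z)}]\leqslant\alpha\big\}.
\]
We claim that
\begin{equation}\label{eq:overlap}
	\sum_{\pi\subset V_\alpha}P(Z_\pi)\leqslant3\omega.
\end{equation}
For $z\in Z_\pi$ let $m\leqslant\kappa_\pi(z)$ be the first level with $P[z_m]\leqslant\alpha$. It does not depend on $\pi$. If $m\geqslant t$, then $\pi_m$ is within $\delta$ of $z_m$, and for a given $z$ this happens for at most $\omega$ chains. If $m<t$, then $z_t$ is within $\delta$ of $\pi_t$ and $P[z_t]\leqslant\alpha$. For a given $\pi$ such points $z$ have total mass at most $\omega\alpha$. This proves \eqref{eq:overlap}.

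\smallskip\noindent
\emph{The triples.} Consider the dyadic intervals $W$ of integers contained in $[0,2^l)$, where $l$ is minimal with $2^l>L$. Let $c(W)$ be the first point of the right half of $W$, or the only point of $W$ if $W$ is a singleton. To each chain $\pi$ and each $W$ with $t\leqslant c(W)\leqslant b$ we attach
\[
	E_{\pi,W}=\{x:j_\pi(x)\in W\},\qquad F_{\pi,W}=\{z\in Z_\pi:\kappa_\pi(z)\in W\},\qquad c_{\pi,W}=\pi_{c(W)}.
\]

To check (a), take a pair $(x,z)$ as above, and let $\pi\subset V_\alpha$ be the chain containing $x_k$. Put $j=j_\pi(x)$ and $\kappa=\kappa_\pi(z)$. Since $x_k=\pi_k$, both $j$ and $\kappa$ are at least $k\geqslant t$. Also $P[z_\kappa]\leqslant P[z_k]\leqslant\alpha$, so $z\in Z_\pi$. Let $W$ be the smallest dyadic interval containing $j$ and $\kappa$. Then $(x,z)\in E_{\pi,W}\times F_{\pi,W}$, and $c=c(W)$ lies between $j$ and $\kappa$, so $k\leqslant c\leqslant b$. If $c\leqslant j$, then $\pi_c=x_c$. If $c\leqslant\kappa$, then $\pi_c$ is within $\delta$ of $z_c$. In both cases \eqref{eq:near} shows that $\pi_c$ is within $2\delta+1$ of $[x,z]$.

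To check (b), fix $\pi$ and the length of $W$. The sets $E_{\pi,W}$ are then pairwise disjoint, and so are the sets $F_{\pi,W}$. Since $2/p\geqslant1$, the Cauchy--Schwarz inequality gives
\[
	\sum_W\big(Q(E_{\pi,W})P(F_{\pi,W})\big)^{1/p}
	\leqslant\Big(\sum_W\big(Q(E_{\pi,W})P(F_{\pi,W})\big)^{1/2}\Big)^{2/p}
	\leqslant\big(\alpha P(Z_\pi)\big)^{1/p}.
\]
By H\"older's inequality and \eqref{eq:overlap},
\[
	\sum_{\pi\subset V_\alpha}\big(\alpha P(Z_\pi)\big)^{1/p}\leqslant\alpha^{1/p}(2/\alpha)^{1/p'}(3\omega)^{1/p}\lesssim\alpha^{\frac2p-1}.
\]
As $p<2$, this is summable over $\alpha$. There are $l+1\lesssim\log L$ possible lengths of $W$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We may assume that $f$ and $\vphi$ are non-negative and that $\vphi$ is finitely supported. Fix $o=(o_1,\dots,o_r)\in X_1\times\dots\times X_r$, and regard $Q=f^p$ and $P=\vphi^p$ as measures on $\Gamma$.

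Apply Lemma \ref{lem:cover} in $X_1$ to the image of $Q$ under $\gamma\mapsto\gamma^{-1}o_1$ and the image of $P$ under $\zeta\mapsto\zeta o_1$. Pull the resulting sets back to $\Gamma$. For each triple, restrict $Q$ and $P$ to its two sets and apply the lemma in $X_2$, and so on. After $r$ steps we obtain sets $E_R,F_R\subset\Gamma$ and points $c_R=(c_{R,1},\dots,c_{R,r})$ within distance $O(L)$ of $o$, such that
\begin{equation}\label{eq:rect}
	\sum_R\big(Q(E_R)P(F_R)\big)^{1/p}\lesssim(\log L)^r\|f\|_p\|\vphi\|_p.
\end{equation}
Call $(\gamma,\zeta)\in\supp f\times\supp\vphi$ \emph{good for $R$} if it lies in $E_R\times F_R$ and, for each $i$, the point $c_{R,i}$ is within $C$ of a geodesic $[\gamma^{-1}o_i,\zeta o_i]$. Every such pair is good for some $R$. Hence $f*\vphi\leqslant\sum_RS_R$, where
\[
	S_R(w)=\sum_{\substack{(\gamma,\zeta)\text{ good for }R\\ \gamma\zeta=w}}f(\gamma)\vphi(\zeta).
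\]

Fix $R$ and $w$. If $(\gamma,\zeta)$ occurs in this sum, then $\gamma c_{R,i}$ is within $C$ of a geodesic $[o_i,wo_i]$ and within $O(L)$ of $o_i$. Geodesics with the same endpoints are uniformly close. So $\gamma c_R$ lies in a union of $O(L^r)$ balls of bounded radius, and this union does not depend on $\gamma$. Since the action is proper and cocompact, the sum has $O(L^r)$ terms. By H\"older's inequality,
\[
	\|S_R\|_p^p\lesssim L^{r(p-1)}\sum_{\gamma\in E_R}\sum_{\zeta\in F_R}f(\gamma)^p\vphi(\zeta)^p=L^{r(p-1)}Q(E_R)P(F_R).
\]
The theorem follows from the triangle inequality and \eqref{eq:rect}.
\end{proof}

\end{document}
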